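\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mca}[1]{\mathcal{#1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\eps}{\varepsilon}
\newcommand{\spmx}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bfseries Modular knots obey the Chebotarev law\\ with a power saving and in almost all short intervals}
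\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ueki proved that the modular knots, ordered by the trace, obey the Chebotarev law in $S^3$.
We make this law quantitative.
The associated $L$-functions satisfy an asymptotic Riemann hypothesis: their poles to the right of the critical line approach that line.
This gives an explicit formula with the error term $X^{3/4}(\log X)^{O(1)}$, uniformly in the group and with polynomial dependence on the removed link.
For every $\eps>0$, the law holds in almost every interval of $n^{\eps}$ consecutive traces near $n$.
For noncongruence covers this goes beyond the known consequences of the trace formula, even if no knot is removed.
We also show that the $L$-functions can have non-real poles near $1$, and that the law is false for the ordering by discriminant.
\end{abstract}

{\small\tableofcontents}

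\part{Statements, and what was known}

\section{Introduction}

\subsection{The Chebotarev law}

The unit tangent bundle of $\PSL_2\Z\backslash\mathbb H^2$ is $M=S^3-K_{2,3}$, where $K_{2,3}$ is a trefoil.
Each primitive hyperbolic conjugacy class $\gamma$ of $\PSL_2\Z$ gives a closed orbit $C_\gamma$ of the geodesic flow, called a \emph{modular knot}.
Its length $\ell(\gamma)$ satisfies $|\tr\gamma|=2\cosh(\ell(\gamma)/2)$.
The class $\gamma$ is represented by a cyclic word in $L=\spmx{1&0\\1&1}$ and $R=\spmx{1&1\\0&1}$, whose number of letters we denote by $\ell_{\rm c}(\gamma)$.

Let $\mca K$ be a finite, possibly empty, union of modular knots, and put
\[\Pi=\pi_1(M-\mca K),\qquad \kappa=2+\sum_{C_\gamma\subset\mca K}\ell_{\rm c}(\gamma).\]
The number $\kappa$ plays the role of a conductor.
Every quotient of $\pi_1(S^3-\mca K)$ is a quotient of $\Pi$.
Given a surjection $\rho\colon\Pi\to G$ onto a finite group and a conjugacy class $C\subset G$, put
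\[\pi_C(X)=\#\{\gamma\mid C_\gamma\not\subset\mca K,\ \ell(\gamma)\le\log X,\ \rho([C_\gamma])=C\}.\]
The Chebotarev law in the sense of Mazur and McMullen \cite{McM}, for the trace ordering, is the asymptotic $\pi_C(X)\sim(\#C/\#G)\,X/\log X$.
Ueki proved it in \cite[Theorem C]{U1} and extended it to compact Lie groups in \cite[Theorem A]{U2}.
Both proofs are Tauberian and give no error term.

More is known if $\rho$ factors through $\PSL_2\Z$, because the Selberg trace formula is then available.
It gives the error term $X^{3/4}$ up to logarithms, after the terms of the small eigenvalues are subtracted \cite{Sa80}, \cite[Theorem 10.5]{Iw}.
For congruence quotients, Acosta Reche \cite{AR1,AR2} lowered the exponent to $25/36+\eps$ and then to $0.6936$.
For a general cofinite group the exponent $3/4$ has not been improved.
None of these methods applies once $\rho$ is ramified along a modular knot.

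\subsection{The poles and the error term}

For a unitary representation $\varrho\colon\Pi\to{\rm U}(d)$ and $\re s>1$, put
\[L(s,\varrho)=\prod_{C_\gamma\not\subset\mca K}\det\bigl(1-\varrho([C_\gamma])e^{-s\ell(\gamma)}\bigr)^{-1}.\]
This function is meromorphic and has no zeros in $\re s>1/2$ (Lemma \ref{lem.det}).
Its poles take the place of the zeros of an Artin $L$-function.
Their location in the strip $1/2<\re s<1$ is left open in \cite[Section 15.4]{U1}.

\begin{thmA}[Section \ref{sec.sieve}]\label{A}
There is an absolute constant $c_0$ such that every pole $\beta+it$ of $L(s,\varrho)$ with $\beta>1/2$ and $|t|\ge3$ satisfies
\[|t|^{\beta-1/2}\le c_0\,\kappa^2(\log|t|)^4 .\]
In particular, for every $\eps>0$ there are only finitely many poles in $\re s\ge1/2+\eps$.
\end{thmA}

The bound does not depend on $\varrho$ or on $d$.
The abscissa $1/2$ is optimal, since for the trivial representation the Maass cusp forms give infinitely many poles on $\re s=1/2$.
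Put $\Li_\omega(X)=\int_2^Xu^{\omega-1}(\log u)^{-1}du$.

\begin{thmA}[Section \ref{sec.explicit}]\label{B}
Let $\mca E(\varrho)$ be the multiset of the poles of $L(s,\varrho)$ in $\re s>3/4$.
There is an absolute constant $c$ such that $\#\mca E(\varrho)\ll d\kappa^c$ and, for $X\ge3$,
\[\sum_{\substack{C_\gamma\not\subset\mca K\\ \ell(\gamma)\le\log X}}\tr\varrho([C_\gamma])
=\sum_{\omega\in\mca E(\varrho)}\Li_\omega(X)+O\bigl(d\,(\kappa\log X)^cX^{3/4}\bigr).\]
If $\varrho$ is irreducible and nontrivial, then $\re\omega<1$ for every $\omega\in\mca E(\varrho)$.
Moreover
\[\pi_C(X)=\frac{\#C}{\#G}\Bigl(\Li_1(X)+\sum_{\varrho\ne1}\overline{\tr\varrho(C)}\sum_{\omega\in\mca E(\varrho)}\Li_\omega(X)\Bigr)
+O\bigl((\#C)^{1/2}(\kappa\log X)^cX^{3/4}\bigr),\]
where $\varrho$ runs through the irreducible representations of $G$.
The implied constants are absolute.
\end{thmA}

Thus the ramified law has the same exponent as the unramified one.
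We do not reach the exponent $1/2+\eps$ that one expects; it is unknown even for trivial $G$.

\subsection{Short intervals}

A second measure of the strength of the law is the number of traces over which one has to average.
Let $\pi_C(n;H)$ count the knots $C_\gamma\not\subset\mca K$ with $n<|\tr\gamma|\le n+H$ and $\rho([C_\gamma])=C$.

\begin{thmA}[Section \ref{sec.short}]\label{C}
Fix $\mca K$, $\rho$, and $\eps>0$. There is $\eta>0$ such that
\begin{equation}\label{eq.short}
\pi_C(n;H)=\frac{\#C}{\#G}\cdot\frac{nH}{\log n}\bigl(1+O(n^{-\eta})\bigr)
\end{equation}
holds for integers $n$ and $H$ in each of the following cases.
\begin{enumerate}
\item For every $n$, if $n^{1/2+\eps}\le H\le n^{1-\eps}$.
\item For all but $O(N^{1-\eta})$ of the $n\in(N,2N]$, if $N^{\eps}\le H\le N^{1-\eps}$.
\end{enumerate}
\end{thmA}

The range in (2) is optimal on the scale of powers.
Indeed, if $H$ is fixed and $G=\PSL_2(\mathbb F_p)$ with $p>2H$, then every interval of $H$ traces misses a conjugacy class.

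For the modular group itself, Bykovskii \cite{By} treated \emph{all} intervals with $H\ge n^\eps$ by means of Dirichlet $L$-functions; see \cite{AR1,AR2} for congruence quotients.
For an arbitrary subgroup of finite index, the best result known to us is the mean square bound of Cherubini and Guerreiro \cite{CG}, which gives almost all intervals with $H\ge N^{1/3+\eps}$.
Table \ref{table} summarizes the comparison.

\begin{table}[ht]\centering\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ccc}\hline
& trace formula & \cite{U1,U2} & this article\\
covers & finite index in $\PSL_2\Z$ & any $\mca K$ & any $\mca K$\\\hline
error term & $X^{3/4}$ & $o(X/\log X)$ & $X^{3/4}(\log X)^{c}$\\
all intervals & $H\ge n^{1/2+\eps}$ & $H\gg n$ & $H\ge n^{1/2+\eps}$\\
almost all intervals & $H\ge n^{1/3+\eps}$ & $H\gg n$ & $H\ge n^{\eps}$\\\hline
\end{tabular}
\caption{Results that do not require a congruence cover.}\label{table}
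\end{table}

\subsection{Two strengthenings that fail}

Write $e(x)=e^{2\pi ix}$.
The discriminant of $\gamma=\spmx{a&b\\c&d}$ is $D(\gamma)=((\tr\gamma)^2-4)/\gcd(b,c,a-d)^2$.

\begin{thmA}[Section \ref{sec.fail}]\label{D}
\begin{enumerate}
\item Let $\mca K=C_{\gamma_0}$. There is $\mu>0$ such that, for every large integer $m$, the $L$-function of the character $e(\lk(\,\cdot\,,C_{\gamma_0})/m)$ has a pole at $1+2\pi i\mu/m+O(m^{-2})$.
\item The modular knots ordered by $D(\gamma)$ do not obey the Chebotarev law, for any order among the knots of equal discriminant. The law fails for $\mca K=\emptyset$ and $G=\PSL_2(\Z/9\Z)$.
\end{enumerate}
\end{thmA}

By (1), the Riemann hypothesis is false here even if real exceptions are allowed.
In particular the numbers $\omega(1-\omega)$ attached to the poles need not be real, so they are not the eigenvalues of a self-adjoint substitute for the Laplacian; compare the question in \cite[Section 15.4]{U1}.
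Assertion (2) settles the ordering that is set aside in \cite[Section 1.2]{U1}.

\subsection{Method}

We encode $\varrho$ by two matrices whose products are bounded, simplifying the refinement of \cite[Section 9.5]{U1}, and we twist the operator of Mayer \cite{Ma} by them.
For Theorem \ref{A} we iterate this operator until the denominators reach $|t|^{1/2}$.
The branches are then almost orthogonal, because Farey fractions are well spaced.
The large digits need a separate argument, in which the unitarity of the monodromy at the cusp is essential.

Estimates of this type with a small unspecified gap go back to Dolgopyat \cite{Do}, and to Baladi and Vall\'ee \cite{BV} for the Gauss map.
For smooth contact Anosov flows on closed manifolds, Tsujii \cite{Ts} obtained the explicit gap from almost orthogonality.
Iteration up to a stopping time is used by Magee and Naud \cite{MN}.
Our bound for the determinant follows an idea of Guillop\'e, Lin, and Zworski \cite{GLZ}.

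For Theorem \ref{C} (2) we cut each word in two and regard $\tr(gg')$ as a bilinear form on $\Z^4$, as Bourgain and Kontorovich \cite{BK} do.
The twist disappears after two applications of the Cauchy--Schwarz inequality, in the manner of the double large sieve \cite{BI}.
The remaining counting problems are solved by the basic lemma of Linnik in the form of \cite{ELMV}.

\subsection{Organization}

Sections \ref{sec.cocycle} and \ref{sec.transfer} construct the cocycle and the determinant.
Sections \ref{sec.sieve}, \ref{sec.explicit}, and \ref{sec.short} prove Theorems \ref{A}, \ref{B}, and \ref{C}.
Part III proves Theorem \ref{D} and lists what remains open.
All implied constants in Sections \ref{sec.cocycle}--\ref{sec.explicit} are absolute, and we write $s=\sigma+it$.

\part{Transfer operators and bilinear forms}

\section{The section and the cocycle}\label{sec.cocycle}

We use the following classical facts, stated in \cite[Proposition 9.1]{U1}.
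The unit vectors that cross the imaginary axis from left to right form a surface $\mca R\subset M$.
The endpoints $(\xi,\eta)$ of their geodesics identify $\mca R$ with $(-\infty,0)\times(0,\infty)$.
If $x\in\{L,R\}$ and $\eta\in x(0,\infty)$, then the first return of $(\xi,\eta)$ is $(x^{-1}\xi,x^{-1}\eta)$, and the return time is continuous on each of these two branches.
The modular knots correspond to the primitive cyclic words containing both letters.
The coordinates $\eta$ at which a knot meets $\mca R$ are the attracting fixed points of the cyclic permutations of its word.

\begin{lem}\label{lem.cocycle}
There are a Hermitian space $W$ with $\dim W\le\kappa d$ and operators $M_L,M_R$ on $W$ with the following properties, where $M_w=M_{x_n}\cdots M_{x_1}$ for $w=x_1\cdots x_n$.
\begin{enumerate}
\item $\|M_w\|\le\kappa^{1/2}$ for every word $w$.
\item If $w$ represents $\gamma^j$ with $\gamma$ primitive hyperbolic, then $|\tr M_w|\le2d$. If moreover $C_\gamma\not\subset\mca K$, then $\tr M_w=\tr\varrho([C_\gamma])^j$.
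\item For $x\in\{L,R\}$ and $a\ge\kappa$ we have $M_x^a=J_xU_x^aP_x$, where $U_x$ is unitary, $\|J_x\|\le\kappa^{1/2}$, and $\|P_x\|\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mca S$ be the set of the coordinates $\eta$ of the points of $\mca K\cap\mca R$.
It has fewer than $\kappa$ elements.
It lies in $(1/\kappa,\kappa)$, since no word of $\mca K$ contains $\kappa$ equal consecutive letters.
Let $B_u$ be the components of $(0,\infty)-\mca S$.
If $xB_u$ contained a point $\eta\in\mca S$, then $B_u$ would contain $x^{-1}\eta\in\mca S$.
Hence $xB_u$ lies in a single component, which we call $B_{xu}$.

Consider the flat Hermitian bundle on $M-\mca K$ with holonomy $\varrho$.
The strip $(-\infty,0)\times B_u$ is contractible and disjoint from $\mca K$; let $E_u$ be the space of the parallel sections over it.
The first return segments issuing from $(-\infty,0)\times xB_u$ form a connected family that avoids $\mca K$.
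Parallel transport along them therefore defines one unitary map $h(x,u)\colon E_{xu}\to E_u$.
Put
\[W=\bigoplus_uE_u,\qquad (M_xv)_u=h(x,u)v_{xu}.\]
Then $(M_wv)_u=h(w,u)v_{wu}$, where $h(w,u)$ is the unitary transport along the orbit segments with itinerary $w$ that end in the strip $u$.
This proves (1).

The trace of $M_w$ is the sum of $\tr h(w,u)$ over the $u$ with $wu=u$.
For such $u$ the attracting fixed point $\eta_w$ of $w$ lies in $\overline{B_u}$, so there are at most two terms.
If $C_\gamma\not\subset\mca K$, then $\eta_w\notin\mca S$.
The only term is then given by the component containing $\eta_w$, and $h(w,u)$ is the holonomy of $C_\gamma$ traversed $j$ times.
This proves (2).

Let $u_L$ and $u_R$ denote the first and the last component.
Then $xu_x=u_x$, and $x^\kappa u=u_x$ for every $u$.
With $U_x=h(x,u_x)$ we obtain $(M_x^av)_u=h(x^\kappa,u)U_x^{a-\kappa}v_{u_x}$ for $a\ge\kappa$, which is (3).
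\end{proof}

\section{The transfer operator}\label{sec.transfer}

\subsection{The determinant}

Let $\mca W$ be the set of the words $w=L^{a_1}R^{b_1}\cdots L^{a_\nu}R^{b_\nu}$ with $\nu=\nu(w)\ge1$ and positive exponents.
We call the factors $L^{a}R^{b}$ \emph{blocks}.
The class $\gamma^j$ has $\nu(\gamma)$ representatives in $\mca W$, each with $j\nu(\gamma)$ blocks.
Hence, for a function $F$ of the conjugacy class,
\begin{equation}\label{eq.words}
\sum_{w\in\mca W}\frac{F(w)}{\nu(w)}=\sum_\gamma\sum_{j\ge1}\frac{F(\gamma^j)}{j}.
\end{equation}
Put $g_a(z)=1/(z+a)$, so that $g_a\circ g_b=L^aR^b$.
For functions with values in $V=W\oplus W$, put
\[A_a=\begin{pmatrix}0&M_L^a\\M_R^a&0\end{pmatrix},\qquad
\mca T_af(z)=(z+a)^{-2s}A_af(g_az),\qquad \mca L_s=\sum_{a\ge1}\mca T_a .\]
By Lemma \ref{lem.cocycle} (1), every product of the $A_a$ has norm at most $\kappa^{1/2}$.

The maps $g_a$ send $\Omega=\{|z-1|<3/2\}$ into $\{|z-1|\le1\}$, and the sup norms of the weights are summable for $\sigma>1/2$.
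We use the following standard consequence of these two properties \cite{Ma,BJ}.
The operators $\mca L_s$ form a holomorphic family of trace class operators on the Bergman space $A^2(\Omega;V)$.
The trace of $\mca L_s^n$ is the sum of the traces of its terms, and a term $f\mapsto\phi\cdot A\,f\circ g$ has the trace $\phi(z_0)\tr A/(1-g'(z_0))$, where $z_0$ is the fixed point of $g$ in $\Omega$.
Put $Z(s)=\det(1-\mca L_s)$.

\begin{lem}\label{lem.det}
For $\sigma>1$ we have
\begin{equation}\label{eq.logZ}
\log Z(s)=-\sum_\gamma\sum_{j\ge1}\frac{\tr M_{\gamma^j}}{j}\cdot\frac{e^{-js\ell(\gamma)}}{1-e^{-j\ell(\gamma)}} .
\end{equation}
The product $Z(s)L(s,\varrho)$ extends to a holomorphic function without zeros on $\sigma>1/2$.
\end{lem}

\begin{proof}
The odd powers of $\mca L_s$ have trace zero, since the matrices are off-diagonal.
For $n=2\nu$, the branch of $\mca T_{a_1}\cdots\mca T_{a_n}$ is $w=L^{a_n}R^{a_{n-1}}\cdots L^{a_2}R^{a_1}$, and its derivative at the fixed point is $e^{-\ell(w)}$.
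The two diagonal blocks of $A_{a_1}\cdots A_{a_n}$ are $M_w$ and the matrix obtained by exchanging $L$ and $R$.
A cyclic shift of the indices shows that both blocks give the same sum.
Thus
\[\tr\mca L_s^{2\nu}=2\sum_{\nu(w)=\nu}\frac{\tr M_w\,e^{-s\ell(w)}}{1-e^{-\ell(w)}},\]
and \eqref{eq.words} gives \eqref{eq.logZ}.
By Lemma \ref{lem.cocycle} (2), the series $\log Z(s)+\log L(s,\varrho)$ converges absolutely for $\sigma>0$.
\end{proof}

The poles of $L(s,\varrho)$ in $\sigma>1/2$ are therefore the zeros of $Z$, with the same multiplicities.
They satisfy $\sigma\le1$.

\subsection{The growth in vertical strips}

\begin{lem}\label{lem.growth}
Let $0<\delta\le1/2$ and $1/2+\delta\le\sigma\le4$. Then
\[\log|Z(s)|\le O(\mca M(t)),\qquad \mca M(t)=d\kappa\,(|t|+2)\log^2\bigl(\kappa(|t|+2)/\delta\bigr).\]
\end{lem}

\begin{proof}
Put $h=1/(10+|t|)$, and let $\Omega_h$ be the $h$-neighborhood of $[0,1]$.
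The branches of $\mca L_s^2$ preserve $[0,1]$.
Their derivatives $(az+ab+1)^{-2}$ have modulus less than $1/3$ on $\Omega_h$, so they map $\Omega_h$ into $\Omega_{h/3}$.
On $\Omega_h$ we have $|\arg(az+ab+1)|\le2h$, so the sum of the sup norms of the weights is $O(\kappa^{1/2}\delta^{-2})$.
The trace formula applies on $A^2(\Omega_h;V)$ as well and gives the same traces.
Since the odd traces vanish, $\det(1-\mca L_s^2)=Z(s)^2$ on this space.

Choose $J\ll1/h$ points $x_k$ that are $h/20$-dense in $[0,1]$.
A function $f$ of norm one satisfies $|f|\ll1/h$ on the disks $|z-x_k|\le0.8h$.
If it vanishes to order $n$ at every $x_k$, then the Schwarz lemma gives $|f|\ll2^{-n}/h$ on $\Omega_{h/3}$.
These vanishing conditions have codimension at most $nJ\dim V$.
Hence the singular values of $\mca L_s^2$ of index larger than $nJ\dim V$ are at most $2^{-n}C_1$, where $C_1\ll\kappa^{1/2}\delta^{-2}h^{-1}$.
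The inequality of Weyl gives
\[2\log|Z(s)|\le J\dim V\sum_{n\ge0}\log(1+2^{-n}C_1)\ll\mca M(t).\qedhere\]
\end{proof}

\section{The large sieve}\label{sec.sieve}

In this section $\sigma=1/2+\delta$ with $0<\delta\le1/2$, and $T=|t|\ge4$.
For $f\in C^1([0,1];V)$, let $\|f\|$ be the $L^2$ norm and put $\|f\|_t=\|f\|+T^{-1}\|f'\|$.
Since $\sup|f|^2\le\|f\|^2+2\|f\|\|f'\|$, we have $\sup|f|^2\ll T\|f\|_t^2$.

We use integration by parts in the following form.
If $\varphi$ is real and $\sup|1/\varphi'|+\int|(1/\varphi')'|\le\Lambda$ on an interval, then on that interval
\begin{equation}\label{eq.parts}
\Bigl|\int e^{i\varphi}\beta\Bigr|\le2\Lambda\Bigl(\sup|\beta|+\int|\beta'|\Bigr).
\end{equation}

\subsection{Small denominators}

\begin{lem}\label{lem.orth}
Let $\lambda\ge1$, and let $0\le y_1<\dots<y_n\le1$ satisfy $y_{j+1}-y_j\ge\lambda/T$. Then for $b_j\in C^1([0,1];V)$,
\[\Bigl\|\sum_j(1+xy_j)^{-2it}b_j(x)\Bigr\|^2\ll\log(2n)\sum_j\bigl(\|b_j\|+\lambda^{-1}\|b_j'\|\bigr)^2 .\]
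\end{lem}

\begin{proof}
Put $n_j=\|b_j\|+\lambda^{-1}\|b_j'\|$.
For $j\ne k$, the inner product of the two terms has a phase with
\[\frac1{\varphi'}=\frac{(1+xy_j)(1+xy_k)}{2t(y_k-y_j)},\]
so that $\Lambda\ll1/(\lambda|j-k|)$.
Its amplitude $\beta=\langle b_j,b_k\rangle$ satisfies $\sup|\beta|+\int|\beta'|\le\int|\beta|+2\int|\beta'|\ll\lambda n_jn_k$.
By \eqref{eq.parts} the inner product is $O(n_jn_k/|j-k|)$, and we sum over $j$ and $k$.
\end{proof}

For a string $\ba=(a_1,\dots,a_n)$ of positive integers, let $p_\ba/q_\ba=[0;a_1,\dots,a_n]$ in lowest terms; for the empty string this is $0/1$.
Put $\mca T_\ba=\mca T_{a_1}\cdots\mca T_{a_n}$, $A_\ba=A_{a_1}\cdots A_{a_n}$, and $g_\ba=g_{a_n}\circ\dots\circ g_{a_1}$.
Then
\[\mca T_\ba f(x)=(q_\ba+p_\ba x)^{-2s}A_\ba f(g_\ba x),\qquad |g_\ba'(x)|=(q_\ba+p_\ba x)^{-2},\]
and $g_\ba(0)=[0;a_n,\dots,a_1]$ also has the denominator $q_\ba$.

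\begin{lem}\label{lem.small}
Let $q\ge1$ with $4q^2\le T$, and let $\mca V$ be any set of strings with $q\le q_\ba<2q$. Then
\[\Bigl\|\sum_{\ba\in\mca V}\mca T_\ba f\Bigr\|_t\ll\kappa^{1/2}(\log T)^{1/2}q^{-2\delta}\|f\|_t .\]
\end{lem}

\begin{proof}
We may assume that the lengths of the strings have the same parity.
Then the fractions $y_\ba=p_\ba/q_\ba$ are distinct, and so are the fractions $g_\ba(0)$.
Both families are $(2q)^{-2}$-separated, and $\#\mca V\ll q^2$.
The intervals $I_\ba=g_\ba[0,1]$ have length at most $q^{-2}$, so they have bounded overlap.

Write $\mca T_\ba f=(1+xy_\ba)^{-2it}b_\ba$, where $b_\ba=q_\ba^{-2it}(q_\ba+p_\ba x)^{-2\sigma}A_\ba\,f\circ g_\ba$.
A change of variables gives
\[\|b_\ba\|\le\kappa^{1/2}q^{-2\delta}\|f\|_{L^2(I_\ba)},\qquad
\|b_\ba'\|\ll\|b_\ba\|+\kappa^{1/2}q^{-2\delta-2}\|f'\|_{L^2(I_\ba)} .\]
Lemma \ref{lem.orth} with $\lambda=T/(4q^2)$ now gives the required bound for the $L^2$ norm.

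For the derivative we have
\[(\mca T_\ba f)'=-2s\frac{y_\ba}{1+xy_\ba}\mca T_\ba f+(q_\ba+p_\ba x)^{-2s}g_\ba'\,A_\ba\,f'\circ g_\ba .\]
The factor $y_\ba/(1+xy_\ba)$ and its derivative are bounded, and $|s|\ll T$.
So the first terms are treated by Lemma \ref{lem.orth} as before.
The sum of the $L^2$ norms of the second terms is at most
$\kappa^{1/2}q^{-2\delta-2}\sum_\ba\|f'\|_{L^2(I_\ba)}\ll\kappa^{1/2}q^{-2\delta-1}\|f'\|$.
\end{proof}

\subsection{The cusp}

For an integer $\alpha\ge1$, put $\mca C_\alpha=\sum_{a\ge\alpha}\mca T_a$.

\begin{lem}\label{lem.cusp}
We have $\|\mca C_\alpha f\|_t\ll\kappa^{3/2}\delta^{-3/2}(\log2\alpha)^{1/2}\alpha^{-2\delta}\|f\|_t$.
\end{lem}

\begin{proof}
Assume $\|f\|_t=1$.
A change of variables gives $\|\mca T_af\|_t\ll\kappa^{1/2}a^{-2\delta}$, which suffices for the terms with $a<\kappa$.
We claim that, for integers $\kappa\le Y<Y'\le2Y$,
\begin{equation}\label{eq.block}
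\Bigl\|\sum_{Y\le a<Y'}\mca T_af\Bigr\|_t\ll\kappa^{1/2}(\log2Y)^{1/2}Y^{-2\delta}.
\end{equation}
The lemma follows by summing over dyadic $Y$, since $\sum_{j\ge0}(j+1)^{1/2}2^{-2\delta j}\ll\delta^{-3/2}$.

By Lemma \ref{lem.cocycle} (3), we have $A_a=JU^aP$ for $a\ge\kappa$, with $U$ unitary, $\|J\|\le\kappa^{1/2}$, and $\|P\|\le1$.
On $[Y,Y']$ put $b(y)=y^{-2\sigma}Pf(1/y)$ and $F(y)=y^{-2it}b(y)$.
The sum in \eqref{eq.block} is $J\sum_aU^aF(x+a)$.
Since $U$ is unitary,
\begin{equation}\label{eq.unfold}
\int_0^1\Bigl|\sum_aU^aF(x+a)\Bigr|^2dx=\sum_{|k|<Y}\int\langle U^kF(y+k),F(y)\rangle\,dy,
\end{equation}
where the integral is over the $y$ with $y,y+k\in[Y,Y']$.
With the norms taken on $[Y,Y']$, we have
\[\|b\|\ll Y^{1-2\sigma},\qquad \sup|b|^2\ll TY^{-4\sigma},\qquad \|b'\|\ll Y^{-1}\|b\|+TY^{-1-2\sigma}.\]
The term $k=0$ is thus $O(Y^{-4\delta})$.
For $k\ne0$ the phase satisfies $1/\varphi'=y(y+k)/(2tk)$, so that $\Lambda\ll Y^2/(T|k|)$.
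The amplitude $\beta=\langle U^kb(y+k),b(y)\rangle$ satisfies
\[\sup|\beta|+\int|\beta'|\le\sup|b|^2+2\|b\|\|b'\|\ll TY^{-4\sigma}.\]
By \eqref{eq.parts} the $k$-th term is $O(Y^{-4\delta}/|k|)$.
Hence \eqref{eq.unfold} is $O(Y^{-4\delta}\log2Y)$, which is the required $L^2$ bound.

Finally,
\[(\mca T_af)'=-2s(x+a)^{-2s-1}A_af(g_ax)-(x+a)^{-2s-2}A_af'(g_ax).\]
The first terms are treated by the same argument with $2\sigma+1$ in place of $2\sigma$.
The intervals $g_a[0,1]$ have disjoint interiors, so the sum of the norms of the second terms is at most $\kappa^{1/2}Y^{-2\sigma-1/2}\|f'\|$.
This proves \eqref{eq.block}.
\end{proof}

\subsection{The stopping time}

\begin{proof}[Proof of Theorem \ref{A}]
Let $s=1/2+\delta+it$ be a zero of $Z$.
We may assume $T\ge4$ and $\delta\ge1/\log T$, since otherwise $T^\delta$ is bounded.
There is a holomorphic function $f\ne0$ on $\Omega$ with $\mca L_sf=f$.
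Choose $k\ge0$ with $4^{k+1}\le T<4^{k+2}$.
If $2^j\le q_\ba<2^{j+1}$ with $0\le j\le k$, put $\alpha(\ba)=2^{k-j}$.

Let $\mca X$ be the smallest set of strings that contains the empty string and contains $\ba a$ whenever $\ba\in\mca X$ and $a<\alpha(\ba)$.
For such $a$ we have $q_{\ba a}\le(a+1)q_\ba<2^{k+1}$.
Hence $\mca X$ is well defined and finite.
For $\ba\in\mca X$, the equation $f=\mca L_sf$ gives
\[\mca T_\ba f=\sum_{a<\alpha(\ba)}\mca T_{\ba a}f+\mca T_\ba\,\mca C_{\alpha(\ba)}f .\]
Summing over $\mca X$ and cancelling, we obtain
\[f=\sum_{j=0}^k\Bigl(\sum_{\ba\in\mca X,\ 2^j\le q_\ba<2^{j+1}}\mca T_\ba\Bigr)\mca C_{2^{k-j}}f .\]
Lemmas \ref{lem.small} and \ref{lem.cusp} yield
$\|f\|_t\ll\kappa^2\delta^{-3/2}(\log T)^2\,2^{-2\delta k}\|f\|_t$.
Therefore $T^\delta\ll\kappa^2(\log T)^{7/2}$.
\end{proof}

\section{The explicit formula}\label{sec.explicit}

We use the prime geodesic theorem for $\PSL_2\Z$ in the form
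\begin{equation}\label{eq.pgt}
\sum_{j\ell(\gamma)\le\log X}\ell(\gamma)=X+O(X^{3/4});
\end{equation}
see \cite[Theorem 10.5]{Iw}.
We also use that $s=1$ is the only zero of the Selberg zeta function of $\PSL_2\Z$ in $\sigma>1/2$, and that it is simple.

\begin{proof}[Proof of Theorem \ref{B}]
\emph{Step 1: local estimates.}
Let $0<\delta\le1/20$.
By \eqref{eq.logZ} we have $\log Z(2+it)\ll d$.
Apply Jensen's formula and Lemma \ref{lem.growth} on the disk with center $2+it$ and radius $3/2-\delta$.
The concentric disk of radius $3/2-3\delta/2$ then contains $O(\delta^{-1}\mca M(t))$ zeros.
Covering by $O(1/\delta)$ such disks, we obtain
\begin{equation}\label{eq.count}
\#\{\omega\mid Z(\omega)=0,\ \re\omega\ge\tfrac12+2\delta,\ |\im\omega-t|\le2\}\ll\delta^{-2}\mca M(t).
\end{equation}
Divide $Z$ by the Blaschke product of the disk of radius $3/2-2\delta$, and apply the Borel--Carath\'eodory inequality to the logarithm of the quotient.
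For $1/2+3\delta\le\sigma\le2$ this gives
\begin{equation}\label{eq.logder}
\Bigl|\frac{Z'}{Z}(s)\Bigr|\ll\delta^{-2}\mca M(t)+\sum_\omega\frac1{|s-\omega|},
\end{equation}
where $\omega$ runs through the zeros counted in \eqref{eq.count}.
By Theorem \ref{A}, the poles in $\mca E(\varrho)$ satisfy $|\im\omega|\ll\kappa^9$.
So \eqref{eq.count} with $\delta=1/20$ shows that $\#\mca E(\varrho)\ll d\kappa^{O(1)}$.

\emph{Step 2: the contour.}
We may assume $X\ge e^{20}$.
Put $\delta=1/\log X$ and $T_0=X^{1/4}$.
Let $\Delta$ denote any quantity of the form $O(d(\kappa\log X)^{O(1)})$.
Choose a smooth $\phi\colon[0,\infty)\to[0,1]$ that equals $1$ on $[0,X]$, vanishes beyond $X+X^{3/4}$, and satisfies $\phi^{(j)}\ll X^{-3j/4}$ for $j\le4$.
For $1/2\le\sigma\le2$ its Mellin transform satisfies
\[\tilde\phi(s)\ll X^\sigma|s|^{-1}(1+|s|/T_0)^{-3},\qquad \tilde\phi(s)=X^s/s+O(X^{\sigma-1/4}).\]
Let $\vartheta(X)$ be the sum of $\ell(\gamma)\tr\varrho([C_\gamma])$ over the $\gamma$ that occur in the theorem.
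By \eqref{eq.logZ}, Lemma \ref{lem.cocycle} (2), and \eqref{eq.pgt},
\[\vartheta(X)=\frac1{2\pi i}\int_{(2)}\frac{Z'}{Z}(s)\tilde\phi(s)\,ds+O(\Delta X^{3/4}).\]

The function $1/|s-\omega|$ is locally integrable in the plane.
By \eqref{eq.count}, \eqref{eq.logder}, and averaging, there is therefore $\sigma_0\in[1/2+3\delta,1/2+4\delta]$ such that $Z$ has no zero on $\sigma=\sigma_0$ and
\[\int_{(\sigma_0)}\Bigl|\frac{Z'}{Z}\tilde\phi\Bigr|\,|ds|\ll\delta^{-3}X^{1/2}\int_\R\frac{\mca M(t)\,dt}{(|t|+2)(1+|t|/T_0)^3}\ll\Delta X^{3/4}.\]
We move the contour to this line.
This is permitted by \eqref{eq.logder}, because Theorem \ref{A} leaves only finitely many zeros in $\sigma\ge1/2+2\delta$.
Each zero $\omega$ to the right of the line contributes $\tilde\phi(\omega)$.

\emph{Step 3: the residues.}
Let $\omega=\beta+it$ with $\sigma_0<\beta\le3/4$, and put $\tau=|t|+2$.
Since $0\le4(\beta-1/2)\le1$, Theorem \ref{A} gives
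\[X^{\beta-1/2}=(T_0/\tau)^{4(\beta-1/2)}\tau^{4(\beta-1/2)}\ll\max(1,T_0/\tau)\,\kappa^8(\log\tau)^{16}.\]
By \eqref{eq.count}, these zeros contribute $O(\Delta X^{1/2}T_0)$ in total.
For $\omega\in\mca E(\varrho)$ we replace $\tilde\phi(\omega)$ by $X^\omega/\omega$.
Thus
\[\vartheta(X)=\sum_{\omega\in\mca E(\varrho)}\frac{X^\omega}{\omega}+O(\Delta X^{3/4}),\]
and partial summation gives the first formula of the theorem.

\emph{Step 4: the line $\sigma=1$.}
Let $\varrho$ be irreducible and nontrivial.
Then the sum in the first formula is $o(X/\log X)$.
This is \cite[Theorem C]{U1} if the image is finite, and \cite[Theorem A (1)]{U2} in general.
Poles on $\sigma=1$ would contribute $X/\log X$ times a nonzero trigonometric polynomial in $\log X$, up to terms of lower order.
Hence there are none.

The formula for $\pi_C$ follows from $\mca E(1)=\{1\}$, the orthogonality of characters, and the Cauchy--Schwarz bound
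$\sum_\varrho|\tr\varrho(C)|\dim\varrho\le\#G\,(\#C)^{-1/2}$.
\end{proof}

\section{Almost all short intervals}\label{sec.short}

From now on the implied constants may depend on $\mca K$, $\varrho$, and $\eps$.
For a real $2\times2$ matrix, $\|h\|$ denotes the Frobenius norm.
Put $\mca B(P)=\{g\in\SL_2\Z\mid\|g\|\le P\}$, so that $\#\mca B(P)\ll P^2$.

We record two elementary bounds.
The divisor bound, applied to $bc=a(\tau-a)-1$, gives
\begin{equation}\label{eq.divisor}
\#\{g\in\mca B(Y)\mid\tr g=\tau\}\ll Y^{1+\eps}.
\end{equation}
For $g\in\mca B(4Q)$ and $n\in\Z$ we have
\begin{equation}\label{eq.plane}
\#\{h\in M_2(\Z)\mid\|h\|\le2Q,\ \tr(gh)=n\}\ll Q^3/\|g\| .
\end{equation}
Indeed, the largest entry of $g$ is coprime to the other entry of its row.
Once the other two coordinates of $h$ are fixed, there remain $O(1+Q/\|g\|)$ solutions.

\subsection{Counting matrices}

\begin{lem}\label{lem.pairs}
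Let $\tau\in\Z$, and consider the pairs $(g,g')\in\mca B(P)^2$.
\begin{enumerate}
\item The number of pairs with $\tr(g^{-1}g')=\tau$ is $O(P^{2+\eps})$.
\item The number of pairs for which $g^{-1}g'$ lies in a given conjugacy class of trace $\tau$ is $O(P^{2+\eps}/(1+|\tau|))$.
\end{enumerate}
\end{lem}

\begin{proof}
Recall that $\|g\|^2=2\cosh{\rm dist}(i,gi)$.
Fix $\gamma=g^{-1}g'$, so that $\|\gamma\|\le P^2$.
Put $z=g^{-1}i$, and let $z_0$ be the midpoint of $i$ and $\gamma i$.
The median formula of hyperbolic geometry gives
\[\|g\|^2+\|g'\|^2=4\cosh{\rm dist}(z,z_0)\,\cosh\bigl(\tfrac12{\rm dist}(i,\gamma i)\bigr).\]
So $z$ lies in a disk with $\cosh({\rm radius})\ll P^2/\|\gamma\|$.
The orbit of $i$ is uniformly separated, and hence $\gamma$ arises from $O(P^2/\|\gamma\|)$ pairs.
A dyadic summation with \eqref{eq.divisor} proves (1), and also (2) for $|\tau|\le2$.

Let $|\tau|\ge3$, and fix $\gamma$ in the given class.
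If $r$ is the distance from $\alpha i$ to the axis of $\gamma$, then
\[\|\alpha^{-1}\gamma\alpha\|^2-2=(\tau^2-4)\cosh^2r .\]
A conjugate of norm at most $Y$ therefore comes from a point $\alpha i$ with $\cosh r\ll Y/|\tau|$.
After multiplying $\alpha$ by a power of $\gamma$, this point projects to a fixed segment of the axis of length $O(\log|\tau|)$.
Comparing areas, we find $O(Y|\tau|^{-1}\log|\tau|)$ such conjugates.
A dyadic summation proves (2).
\end{proof}

We need two facts on quadratic forms.

The first is \cite[Proposition 3.4]{ELMV}.
Fix a nondegenerate integral ternary form.
The number of embeddings into it of a nondegenerate binary form $ax^2+bxy+cy^2$, modulo the integral special orthogonal group, is $O(f\max(|a|,|b|,|c|)^\eps)$.
Here $f^2$ is the largest square dividing $\gcd(a,b,c)$.

The second is the divisor bound in quadratic fields; see \cite[Theorem 3]{HB}.
A nondegenerate integral binary form with coefficients of size $P^{O(1)}$ takes a given nonzero value at $O(P^\eps)$ integral vectors of size $P^{O(1)}$.

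\begin{lem}\label{lem.triples}
Each of the following two sets has $O(P^{4+\eps})$ elements.
\begin{enumerate}
\item The triples $(g,g',h)\in\mca B(P)^2\times M_2(\Z)$ with $\|h\|\le2P$ and $\tr(gh)=\tr(g'h)=0$.
\item The quadruples in $\mca B(P)^4$ with $g_1-g_2=g_3-g_4$.
\end{enumerate}
\end{lem}

The second count is the additive energy considered in \cite[Section 6]{BK}, and its analogue for the sphere is due to Bourgain and Demeter \cite{BD}.
We claim no priority for it; the proof below treats both counts at once.

\begin{proof}
In case (2), put $g=g_1$ and $g'=g_3$, and let $h$ be the adjugate of $g_1-g_2$.
The equalities $\det g_2=\det g_4=1$ become $\tr(gh)=\tr(g'h)=\det h$.
In both cases put
\[\gamma=g^{-1}g',\qquad u=hg,\qquad \tau=\tr\gamma,\qquad k=\det h .\]
Then $\tau,k\ll P^2$ and $\tr u=\tr(u\gamma)=n$, where $n=0$ in case (1) and $n=k$ in case (2).

On the traceless integral matrices consider the ternary form $\langle X,Y\rangle=\frac12\tr(XY)$.
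The image of $\SL_2\Z$, acting by conjugation, has finite index in its integral special orthogonal group.
The matrices $X=2\gamma-\tau$ and $Y=2u-n$ satisfy
\[\langle X,X\rangle=\tau^2-4,\qquad\langle X,Y\rangle=n(2-\tau),\qquad\langle Y,Y\rangle=n^2-4k .\]
Their Gram determinant is $4(\tau-2)(n^2-k(\tau+2))$.

\emph{The generic triples.}
Fix $\tau\ne\pm2$ and $k$ with $n^2\ne k(\tau+2)$.
By the first fact, $\gamma$ lies in one of $O(fP^\eps)$ conjugacy classes, where $f^2$ divides $\gcd(\tau^2-4,n^2-4k)$.
By Lemma \ref{lem.pairs} (2), there are $O(fP^{2+\eps}/(1+|\tau|))$ possible pairs $(g,g')$.

Given such a pair, $h$ is determined by the vector $\langle X,X\rangle Y-\langle X,Y\rangle X$ of the binary lattice $X^\perp$.
The value of the form on that vector is prescribed and nonzero.
So there are $O(P^\eps)$ choices of $h$, by the second fact.

Put $m=\tau^2-4$.
For $k\ne0,4$ we have $f\ll\gcd(m,k)+\gcd(m,k-4)$, and in every case $f\le|m|^{1/2}\ll P^2$.
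Since $\sum_{0<|k|\le K}\gcd(m,k)\ll K|m|^\eps$, the sum of $f$ over $k$ is $O(P^{2+\eps})$.
Summing over $\tau$, we obtain $O(P^{4+\eps})$ generic triples.

\emph{The remaining triples in case (1).}
If $\tau\ne\pm2$ and $k=0$, then $u$ is nilpotent and $\tr(u\gamma)=0$.
If $u\ne0$, this forces $\gamma$ to preserve the rational line $\ker u$, which is impossible.
Hence $h=0$, and there are $O(P^4)$ such triples.
If $\tau=\pm2$ and $g'\ne\pm g$, then there are $O(P^{2+\eps})$ pairs by Lemma \ref{lem.pairs} (1), and $h$ lies in a plane, which leaves $O(P^2)$ choices.
If $g'=\pm g$, then \eqref{eq.plane} gives $\ll\sum_gP^3/\|g\|\ll P^4$ triples.

\emph{The remaining triples in case (2).}
Put $\tau_j=\tr(g_1^{-1}g_j)$.
Then $\tau=\tau_3$, $k=2-\tau_2$, and $2+\tau_4=\tau_2+\tau_3$.
The remaining conditions are $\tau=\pm2$, $k=0$, and $k=\tau+2$.
They say that $\tau_3=\pm2$, $\tau_2=2$, and $\tau_4=-2$ respectively.
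In each case one pair of the matrices has $O(P^{2+\eps})$ choices, a third matrix has $O(P^2)$ choices, and the fourth is determined.
\end{proof}

\subsection{The bilinear estimate}

\begin{prop}\label{prop.bilinear}
Let $1\le P\le Q\le PH$ and $1\le H\le Q$.
Let $a$ be supported on $\mca G=\{g\in\SL_2\Z\mid P\le\|g\|\le4P\}$, let $b$ be supported on $\mca B(2Q)$, and assume $|a|,|b|\le1$.
Then $S(\theta)=\sum_{g,g'}a(g)b(g')e(\theta\tr(gg'))$ satisfies
\[\int_{1/H\le|\theta|\le2/H}|S(\theta)|^2d\theta\ll(PQ)^{3+\eps}\Bigl(\frac{HP^2}{Q^2}+\frac{Q}{PH}\Bigr)^{1/2}.\]
\end{prop}

\begin{proof}
By conjugation it suffices to treat $\theta>0$.
Fix a smooth $\phi\ge0$ supported in $[1/2,3]$ with $\phi\ge1$ on $[1,2]$.
Put
\[\hat\phi(x)=\int\phi(\theta)e(\theta x)\,d\theta,\qquad K(h)=\sum_{g\in\mca G}\hat\phi(\tr(gh)/H).\]
Fix a Schwartz function $\psi\ge0$ on $M_2(\R)$ with $\psi\ge1$ on $\|h\|\le4$, whose Fourier transform is supported in the unit ball.
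We apply the Cauchy--Schwarz inequality first in $g$, and then in $h=g'-g''$ together with Lemma \ref{lem.triples} (2).
The integral is then
\begin{equation}\label{eq.CS}
\ll\frac{P^2}{H}\sum_{g',g''\in\mca B(2Q)}|K(g'-g'')|\ll\frac{P^2Q^{2+\eps}}{H}\,\Sigma^{1/2},\qquad
\Sigma=\sum_{h\in M_2(\Z)}\psi(h/Q)|K(h)|^2 .
\end{equation}

Expand $\Sigma$ as a sum of terms $\Sigma(g_1,g_2)$ over $\mca G^2$.
For a fixed pair, let $\Lambda(r)$ be the number of integral $h$ for which the norm
\[\mathsf n(h)=\max\bigl(\|h\|/Q,\ |\tr(g_1h)|/H,\ |\tr(g_2h)|/H\bigr)\]
is at most $r$.
In dimension $j$, a ball of radius $r$ is covered by $O((1+r/r')^j)$ balls of radius $r'/2$, for any norm.
Taking differences inside each small ball, we see that
\begin{equation}\label{eq.cover}
\Lambda(r)\ll(1+r/r')^j\Lambda(r')
\end{equation}
if the points counted by $\Lambda(r)$ lie in a subspace of dimension $j$.
With $j=4$ and the rapid decay of $\psi$ and $\hat\phi$, this gives $\Sigma(g_1,g_2)\ll\Lambda(1/8)$.

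On the other hand, insert the definition of $\hat\phi$ and apply Poisson summation in $h$.
This shows that $\Sigma(g_1,g_2)=0$ unless there are $\theta_1,\theta_2\in[1/2,3]$ and $m\in M_2(\Z)$ with
\[\bigl\|m-(\theta_1g_1-\theta_2g_2)/H\bigr\|\le1/Q .\]

Suppose that this holds with $m\ne0$.
Every integral $h$ with $\mathsf n(h)\le1/8$ satisfies $|\tr(mh)|\le7/8$, and hence $\tr(mh)=0$.
So \eqref{eq.cover} holds with $j=3$, and $\Lambda(1/8)\ll H^3\Lambda(1/(2H))$.
The points counted on the right satisfy $\|h\|\le Q/(2H)\le P$ and $\tr(g_1h)=\tr(g_2h)=0$.
By Lemma \ref{lem.triples} (1), these pairs contribute $O(H^3P^{4+\eps})$ to $\Sigma$.

Suppose that it holds with $m=0$.
Then $\|\theta_1g_1-\theta_2g_2\|\le H/Q\le1$.
The determinant of this matrix is $\theta_1^2+\theta_2^2-\theta_1\theta_2\tr(g_1^{-1}g_2)$, so that $\tr(g_1^{-1}g_2)=O(1)$.
There are $O(P^{2+\eps})$ such pairs by Lemma \ref{lem.pairs} (1), and each has $\Lambda(1/8)\ll HQ^3/P$ by \eqref{eq.plane}.

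Therefore $\Sigma\ll P^\eps(H^3P^4+HPQ^3)$, and \eqref{eq.CS} gives the assertion.
\end{proof}

\subsection{Cutting the words}

Put $\mca A(m)=\sum_{w\in\mca W,\ \tr w=m}\tr M_w/\nu(w)$.
By \eqref{eq.words}, Lemma \ref{lem.cocycle} (2), and \eqref{eq.divisor},
\begin{equation}\label{eq.A}
\mca A(m)=\sum_{|\tr\gamma|=m,\ C_\gamma\not\subset\mca K}\tr\varrho([C_\gamma])+O(m^{1/2+\eps}),
\end{equation}
since a proper power of trace $m$ has a root of trace $O(m^{1/2})$.
For a sequence $\mca A$ and an integer $H\ge1$, put
\[\Delta_H\mca A(n)=\frac1H\sum_{j=1}^H\mca A(n+j)-\frac1{2H}\sum_{j=1}^{2H}\mca A(n+j).\]

\begin{prop}\label{prop.variance}
For $1\le H\le N^{3/5}$ we have $\sum_{N<n\le2N}|\Delta_H\mca A(n)|^2\ll N^{3+\eps}H^{-1/25}$.
\end{prop}

\begin{proof}
Put $\eta=1/25$.
Each trace $m\ll N$ belongs to $O(N^{1+\eps})$ words, by \eqref{eq.divisor}.
We may therefore assume that $H$ and $N$ are large, so that only traces in $(N,3N]$ occur.

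For $w\in\mca W\cup\{1\}$, let $q(w)$ be the lower right entry, which is the largest entry.
Then
\[q(w)\le\tr w\le2q(w),\qquad q(w)q(w')\le q(ww')\le2q(w)q(w'),\qquad q(w)\ge2^{\nu(w)}.\]
Put $P_0=N^{1/2}H^{-1/3}$.
For a word with trace in $(N,3N]$, let $g$ be the shortest prefix, consisting of whole blocks, with $q(g)>P_0$.

\emph{Step 1: large blocks.}
If $q(g)>2H^\eta P_0$, then the word has the form $w_1Bw_2$ with a block $B$ satisfying $q(B)>H^\eta$.
There are $O(Y^2)$ words with $q\le Y$.
So the number of the words in question is
\[\ll N^2\sum_{q(w_1)\le3N}q(w_1)^{-2}\sum_{ab+1>H^\eta}(ab+1)^{-2}\ll N^{2+\eps}H^{-\eta}.\]
Their contribution to $\mca A$ has squared $\ell^2$ norm $O(N^{3+\eps}H^{-\eta})$.
This is acceptable, since $\Delta_H$ is bounded on $\ell^2$.

\emph{Step 2: the bilinear forms.}
Write each remaining word as $gg'$.
Split according to the values of $\nu(g)$ and $\nu(g')$, and according to $P<q(g)\le2P$ with $P=2^jP_0\le2H^\eta P_0$.
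Then $q(g')\le Q=3N/P$.
We now let $g$ run through all the minimal prefixes in the given range, and $g'$ through all the words with $q(g')\le Q$ and the given number of blocks.
This adds only words with trace outside $(N,3N]$ and at most $24N$, and it counts no word twice.

Expand $\tr M_{gg'}=\tr(M_{g'}M_g)$ in matrix entries.
The sequence then becomes a linear combination, with bounded coefficients, of $O((\log N)^3)$ sequences $\mca A'$.
The generating function $\sum_m\mca A'(m)e(m\theta)$ of each of them is a sum $S(\theta)$ as in Proposition \ref{prop.bilinear}.
By Parseval's identity, $\int_0^1|S|^2\ll N^{3+\eps}$.

\emph{Step 3: the frequencies.}
The Fourier multiplier of $\Delta_H$ is $O(\min(H|\theta|,1/(H|\theta|)))$ on $|\theta|\le1/2$.
The frequencies outside $H^{-1-\eta}\le|\theta|\le H^{-1+\eta}$ therefore contribute $O(N^{3+\eps}H^{-2\eta})$.

Cover the other frequencies by $O(\log N)$ ranges $1/H_0\le|\theta|\le2/H_0$ with $H^{1-\eta}\le H_0\le2H^{1+\eta}$.
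We have
\[H^{2/3-2\eta}\ll Q/P\ll H^{2/3},\qquad Q\gg N^{1/2}H^{1/3-\eta}.\]
Since $H\le N^{3/5}$ is large, it follows that $P\le Q\le PH_0$ and $H_0\le Q$.
Proposition \ref{prop.bilinear} bounds the contribution of each range by
\[N^{3+\eps}\bigl(H^{-1/3+5\eta}+H^{-1/3+\eta}\bigr)^{1/2}\ll N^{3+\eps}H^{-1/15}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
For (1), subtract the formulas of Theorem \ref{B} at the values of $X$ attached to the traces $n+H$ and $n$.
These values are $(n+H)^2+O(1)$ and $n^2+O(1)$.
The difference of the terms $\Li_1$ is $(nH/\log n)(1+O(H/n))$.
Each of the finitely many other poles contributes $O(Hn^{2\re\omega-1})$, where $\re\omega<1$.
The error term is $O(n^{3/2}(\log n)^c)$.
This proves (1).

For (2) we may assume $H\le N^{3/5}$, by (1).
Choose $H_1=2^jH$ with $N^{3/5}<H_1\le2N^{3/5}$.
Apply Proposition \ref{prop.variance} to $H,2H,\dots,H_1/2$ and to every irreducible representation of $G$.
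The differences telescope, and \eqref{eq.A} and the orthogonality of characters give
\[\sum_{N<n\le2N}\Bigl|\frac{\pi_C(n;H)}{H}-\frac{\pi_C(n;H_1)}{H_1}\Bigr|^2\ll N^{3+\eps'}H^{-1/25}\]
for every $\eps'>0$.
Since $H\ge N^\eps$, the difference inside the sum is at most $N^{1-\eps/100}$ for all but $O(N^{1-\eps/100})$ values of $n$.
Assertion (1) applies to $H_1$, and \eqref{eq.short} follows for the other values of $n$.
\end{proof}

\part{Limitations and further remarks}

\section{Two strengthenings that fail}\label{sec.fail}

\subsection{Non-real poles}

We use two facts about linking numbers, for $\gamma\ne\gamma_0$.
First, the formula of Simon \cite[Proposition 7.1]{Si}, recalled in \cite[Section 10]{U1}, reads
\[\lk(C_\gamma,C_{\gamma_0})=\tfrac12\sum_u\bigl(\operatorname{occ}_{RuL}(\gamma)\operatorname{occ}_{LuR}(\gamma_0)+\operatorname{occ}_{LuR}(\gamma)\operatorname{occ}_{RuL}(\gamma_0)\bigr),\]
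where $u$ runs through all words and $\operatorname{occ}$ counts cyclic occurrences.
The empty word alone gives $\lk(C_\gamma,C_{\gamma_0})\ge\nu(\gamma)$.
Second, the linking numbers of $C_{\gamma_0}$ with $C_{R^aL}$ and with $C_{RL^a}$ are constant for large $a$ \cite[Lemma 10.1]{U1}.

\begin{proof}[Proof of Theorem \ref{D} (1)]
Apply Lemma \ref{lem.cocycle} to the characters $e(\theta\lk(\,\cdot\,,C_{\gamma_0}))$.
After lifting the strips to the infinite cyclic cover, we have $h(x,u)=e(\theta\,n(x,u))$ with integers $n(x,u)$.
The second fact shows that $n(x,u_x)=0$.
Hence $A_a$ is independent of $a$ for $a\ge\kappa$, and $\lk(C_\gamma,C_{\gamma_0})\ll\nu(\gamma)\ll\ell(\gamma)$.
It follows that $Z(s,\theta)$ is holomorphic on $\{\sigma>1/2\}\times\C$.

The simple zero of $Z(s,0)$ at $s=1$ continues to a holomorphic family of zeros $s(\theta)$.
As $s$ decreases to $1$ through real values, \eqref{eq.logZ} gives
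\[-\frac{s'(0)}{s-1}+O(1)=\partial_\theta\log Z(s,0)=-2\pi i\sum_{\gamma\ne\gamma_0}\lk(C_\gamma,C_{\gamma_0})e^{-s\ell(\gamma)}+O(1).\]
Thus $s'(0)=2\pi i\mu$, where $\mu$ is the limit of $s-1$ times the last sum.

The bottom rows of the words of $\mca W$ are exactly the coprime pairs $(p,q)$ with $0<p<q$, and $e^{\ell(w)}\le4q^2$.
By the first fact, the last sum is therefore at least
\[\sum_{w\in\mca W}e^{-s\ell(w)}-O(1)\ge\sum_{q\ge2}\varphi(q)(2q)^{-2s}-O(1)\gg\frac1{s-1},\]
where $\varphi$ is the function of Euler.
Hence $\mu>0$, and $s(1/m)$ is the required pole.
\end{proof}

\subsection{The ordering by discriminant}

The number of primitive hyperbolic classes of discriminant $D$ is the narrow class number $h(D)$ \cite{Sa82}.
These classes have the same order $k$ in $\PSL_2(\Z/3\Z)$, namely the least $k$ such that the $k$-th power of the fundamental unit of norm one lies in the order of discriminant $9D$.
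The class number formula gives
\[h(9D)=h(D)\cdot\frac{3-(\frac D3)}{k}.\]

\begin{proof}[Proof of Theorem \ref{D} (2)]
Put $\mca H(X)=\sum_{D\le X}h(D)$.
Suppose that the law holds for $\PSL_2(\Z/9\Z)$.
Then it holds along the thresholds $D\le X$.

The ratio $h(9D)/h(D)$ is at most $4$ if $k=1$, and at most $2$ if $k=2$.
If $k=3$, then $3\mid D$ and the ratio is $1$.
The elements of orders $1$, $2$, and $3$ in $\PSL_2(\Z/3\Z)\cong A_4$ have the proportions $1/12$, $3/12$, and $8/12$.
Hence
\[\sum_{D\le X}h(9D)\le\bigl(\tfrac32+o(1)\bigr)\mca H(X).\]
On the other hand, if $\gamma\not\equiv\pm1\pmod3$ and $\tr\gamma\equiv\pm2\pmod9$, then $9\mid D(\gamma)$.
These two conditions hold for the proportion $\frac8{12}\cdot\frac13=\frac29$ of the elements of $\PSL_2(\Z/9\Z)$.
Hence
\[\sum_{D\le X}h(9D)\ge\bigl(\tfrac29+o(1)\bigr)\mca H(9X).\]
Therefore $\mca H(9X)\le(27/4+o(1))\mca H(X)$.
Since $27/4<9^{0.9}$, this implies $\mca H(X)\ll X^{0.9}$.
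But every class with $|\tr\gamma|\le X^{1/2}$ has $D(\gamma)\le X$, so that $\mca H(X)\gg X/\log X$ by \eqref{eq.pgt}.
This is a contradiction.
\end{proof}

\section{Three questions}

\subsection{The exponent}
Can the exponent $3/4$ in Theorem \ref{B} be lowered?
By Theorem \ref{A}, the position of the poles is no longer the obstacle.
What is needed is cancellation among the poles of height about $X^{1/4}$, and this is not known even for the noncongruence subgroups of $\PSL_2\Z$.

\subsection{A single trace}
Are the Frobenius classes of the knots of trace $n$ equidistributed for almost every $n$, subject to the congruence conditions that $n$ imposes?
Proposition \ref{prop.bilinear} gives no saving for $H=1$.

\subsection{The poles off the line}
Theorem \ref{A} allows infinitely many poles in $\re s>1/2$, provided that they approach the line $\re s=1/2$.
Does this occur when $\varrho$ is ramified along a modular knot?

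{\small
\begin{thebibliography}{ELMV}
\bibitem[AR1]{AR1} A. Acosta Reche, \emph{Chebotarev geodesic theorem: split case}, arXiv:2606.25903.
\bibitem[AR2]{AR2} A. Acosta Reche, \emph{On the prime geodesic theorem}, arXiv:2610.01998.
\bibitem[BV]{BV} V. Baladi and B. Vall\'ee, \emph{Euclidean algorithms are Gaussian}, J. Number Theory 110 (2005).
\bibitem[BJ]{BJ} O. Bandtlow and O. Jenkinson, \emph{Explicit eigenvalue estimates for transfer operators acting on spaces of holomorphic functions}, Adv. Math. 218 (2008).
\bibitem[BI]{BI} E. Bombieri and H. Iwaniec, \emph{On the order of $\zeta(\frac12+it)$}, Ann. Scuola Norm. Sup. Pisa 13 (1986).
\bibitem[BD]{BD} J. Bourgain and C. Demeter, \emph{New bounds for the discrete Fourier restriction to the sphere in 4D and 5D}, Int. Math. Res. Not. (2015).
\bibitem[BK]{BK} J. Bourgain and A. Kontorovich, \emph{Beyond expansion IV: traces of thin semigroups}, arXiv:1310.7190.
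\bibitem[By]{By} V. A. Bykovskii, \emph{Density theorems and the mean value of arithmetical functions in short intervals}, Zap. Nauchn. Sem. POMI 212 (1994).
\bibitem[CG]{CG} G. Cherubini and J. Guerreiro, \emph{Mean square in the prime geodesic theorem}, Algebra Number Theory 12 (2018).
\bibitem[Do]{Do} D. Dolgopyat, \emph{On decay of correlations in Anosov flows}, Ann. of Math. 147 (1998).
\bibitem[ELMV]{ELMV} M. Einsiedler, E. Lindenstrauss, P. Michel, and A. Venkatesh, \emph{The distribution of closed geodesics on the modular surface, and Duke's theorem}, Enseign. Math. 58 (2012).
\bibitem[GLZ]{GLZ} L. Guillop\'e, K. Lin, and M. Zworski, \emph{The Selberg zeta function for convex co-compact Schottky groups}, Comm. Math. Phys. 245 (2004).
\bibitem[HB]{HB} D. R. Heath-Brown, \emph{The density of rational points on cubic surfaces}, Acta Arith. 79 (1997).
\bibitem[Iw]{Iw} H. Iwaniec, \emph{Spectral methods of automorphic forms}, 2nd ed., Amer. Math. Soc., 2002.
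\bibitem[MN]{MN} M. Magee and F. Naud, \emph{Explicit spectral gaps for random covers of Riemann surfaces}, Publ. Math. IH\'ES 132 (2020).
\bibitem[Ma]{Ma} D. Mayer, \emph{On the thermodynamic formalism for the Gauss map}, Comm. Math. Phys. 130 (1990).
\bibitem[McM]{McM} C. McMullen, \emph{Knots which behave like the prime numbers}, Compos. Math. 149 (2013).
\bibitem[Sa80]{Sa80} P. Sarnak, \emph{Prime geodesic theorems}, Ph.D. thesis, Stanford University, 1980.
\bibitem[Sa82]{Sa82} P. Sarnak, \emph{Class numbers of indefinite binary quadratic forms}, J. Number Theory 15 (1982).
\bibitem[Si]{Si} C.-L. Simon, \emph{Linking numbers of modular knots}, Geom. Topol. (2025), arXiv:2211.05957.
\bibitem[Ts]{Ts} M. Tsujii, \emph{Quasi-compactness of transfer operators for contact Anosov flows}, Nonlinearity 23 (2010).
\bibitem[U1]{U1} J. Ueki, \emph{Modular knots obey the Chebotarev law for three inequivalent orderings}, arXiv:2105.10745, version of 2026.
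\bibitem[U2]{U2} J. Ueki, \emph{Modular knots obey the Chebotarev law for compact Lie groups}, arXiv:2611.41471.
\end{thebibliography}}

\end{document}
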